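\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bR}{\mathbf{R}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\rK}{\mathrm{K}}
\newcommand{\wa}{{\bullet}}
\newcommand{\wb}{{\circ}}
\newcommand{\lw}{{\textstyle\bigwedge}}
\newcommand{\uRep}{\underline{\mathrm{Rep}}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
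\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Surj}{Surj}
\DeclareMathOperator{\vol}{vol}

\title{The Delannoy category via characters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Delannoy category is a symmetric tensor category attached to the group of increasing bijections of the real line. Harman, Snowden, and Snyder determined its simple objects, branching rules, tensor products, and Adams operations. We give a short proof of their results over any field, and prove semi-simplicity along the way. The simple objects come from a one-variable integral and a triangular matrix. The other results are read off from a product formula for characters.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Harman and Snowden \cite{HS} attached a tensor category to the group $G=\Aut(\bR,<)$, and deduced from a general theorem that it is semi-simple in every characteristic. Starting from this fact, Harman, Snowden, and Snyder \cite{HSS} worked out the structure of the category, which they called the \emph{Delannoy category}. The purpose of this paper is to obtain both semi-simplicity and this structure directly from the definition.

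\subsection{The category}

Fix a field $k$, and let $\bR^{(n)}$ be the set of strictly increasing $n$-tuples of real numbers. The Delannoy category $\cD$ has basic objects $\cC(\bR^{(n)})$. A morphism $\cC(\bR^{(n)}) \to \cC(\bR^{(m)})$ is a $G$-invariant function $\bR^{(m)} \times \bR^{(n)} \to k$. Morphisms compose like matrices, with sums replaced by Euler characteristic integrals. One then adjoins finite direct sums and images of idempotents. The stabilizer $G(0) \cong G \times G$ has a similar category, which is related to $\cD$ by a restriction functor $\Res$ and its adjoint $\Ind$. Details are in \S\ref{s:prelim}.

A \emph{weight} is a word $\lambda=\lambda_1 \cdots \lambda_n$ in the letters $\wa$ and $\wb$. Put $\ell(\lambda)=n$, and let $\lambda^{\vee}$ be the result of exchanging the two letters. For $x,y \in \bR^n$, write $x \le_{\lambda} y$ if $x_i \le y_i$ whenever $\lambda_i=\wa$ and $x_i \ge y_i$ whenever $\lambda_i=\wb$. This is a partial order. Following \cite[\S 5]{HSS}, let $\pi_{\lambda}$ be the indicator function of the set of pairs $(x,y)$ with
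\begin{equation} \label{eq:pi}
x \le_{\lambda} y \qquad \text{and} \qquad \max(x_i,y_i)<\min(x_{i+1},y_{i+1}) \quad (1 \le i<n).
\end{equation}
These conditions force $x,y \in \bR^{(n)}$, so $\pi_{\lambda}$ is an endomorphism of $\cC(\bR^{(n)})$.

A \emph{ruffle} of weights $\lambda$ and $\mu$ is a sequence of columns $\binom{c}{-}$, $\binom{-}{c}$, or $\binom{c}{c'}$, where $c$ and $c'$ are letters and $-$ is a blank, whose top row spells $\lambda$ and whose bottom row spells $\mu$. To \emph{read} a ruffle, replace each column $\binom{c}{-}$, $\binom{-}{c}$, or $\binom{c}{c}$ by $c$, and each column with two different letters by a choice of $\wa$, $\wb$, or the empty word. Let $r_{\lambda,\mu}^{\nu}$ be the number of ways to choose a ruffle of $\lambda$ and $\mu$ and read it as $\nu$.

\subsection{The main theorem}

The following statement gathers the principal results of \cite{HSS}, together with the semi-simplicity theorem of \cite{HS}.

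\begin{theorem} \label{thm:main}
Each $\pi_{\lambda}$ is idempotent. Let $L_{\lambda}$ be its image.
\begin{enumerate}[(a)]
\item The category $\cD$ is semi-simple abelian. The $L_{\lambda}$ are pairwise non-isomorphic, they are exactly the simple objects, and $\End(L_{\lambda})=k$.
\item The multiplicity of $L_{\lambda}$ in $\cC(\bR^{(m)})$ is $\binom{m}{\ell(\lambda)}$.
\item The object $L_{\lambda}$ has dual $L_{\lambda^{\vee}}$ and categorical dimension $(-1)^{\ell(\lambda)}$.
\item With $\alpha$ and $\beta$ denoting weights and $c$ a letter, we have
\begin{align*}
\Res(L_{\lambda}) &\cong \bigoplus_{\lambda=\alpha\beta} L_{\alpha} \boxtimes L_{\beta} \ \oplus \bigoplus_{\lambda=\alpha c \beta} L_{\alpha} \boxtimes L_{\beta}, \\
\Ind(L_{\alpha} \boxtimes L_{\beta}) &\cong L_{\alpha\beta} \oplus L_{\alpha\wa\beta} \oplus L_{\alpha\wb\beta}.
\end{align*}
\item The multiplicity of $L_{\nu}$ in $L_{\lambda} \otimes L_{\mu}$ is $r_{\lambda,\mu}^{\nu}$.
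\item In the Grothendieck ring $\rK$ of $\cD$, we have $[\lw^n V]=\binom{[V]}{n}$ for every object $V$, and every Adams operation is the identity.
\end{enumerate}
\end{theorem}

The other results listed in \cite[\S 1.3]{HSS}, on the Hopf algebra $\rK$ and the path model, are derived in \S\ref{s:comp}.

\subsection{The method}

The proof has two steps.

\textit{(a) A triangular matrix.} In each variable, $\pi_{\lambda}$ is the indicator function of a half-open interval. Integrating such a function over an open interval evaluates it at an endpoint, up to sign. This determines all maps between the $L_{\lambda}$. Next, the coordinate projections give $\binom{m}{\ell(\lambda)}$ maps in each direction between $L_{\lambda}$ and $\cC(\bR^{(m)})$. Their composites form a triangular matrix with diagonal entries $\pm 1$, so these copies of $L_{\lambda}$ split off, even over $\bZ$. A count shows that nothing is left.

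\textit{(b) A character formula.} A semi-algebraic element $g \in G$ has a trace $\chi_{\lambda}(g)$ on $L_{\lambda}$. If $g$ has finitely many fixed points, then $\sum_{\lambda} \chi_{\lambda}(g) \lambda$ is a product of non-commutative power series, taken from left to right along the line. A fixed point contributes $1+\wa+\wb$. An interval between fixed points contributes $(1+\wa)^{-1}$ or $(1+\wb)^{-1}$, according to the direction in which $g$ moves it. The branching rule comes from cutting this product at a fixed point. The tensor product rule is checked on one factor at a time. The Adams operations are trivial because $g$ and $g^d$ give the same product.

\subsection{Relation to earlier work}

The closest work is \cite{HSS}, to which the statements (a)--(f), apart from semi-simplicity, are due. We also take from it the functions $\pi_{\lambda}$, the use of half-open intervals, and the idea of finishing the classification by counting Delannoy paths. Our Lemma~\ref{lem:slide} is a more general form of the calculation in \cite[Lemma~4.4]{HSS}. In \cite[Remark~8.4]{HSS} it is suggested, as a heuristic, that a character theory would explain the triviality of the Adams operations. We supply such a theory.

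The proof in \cite{HSS} takes semi-simplicity as input, and uses it both to construct the simple objects and to identify $\pi_{\lambda}$ as a projector. It obtains the branching rules from Hilbert series and operators on invariants. Tensor products and Adams operations are then treated by inductions resting on a classification of the primitive elements of $\rK$ and, for the former, a combinatorial projection formula. None of this is needed here. Our proof of Theorem~\ref{thm:main} uses no theorem of \cite{HS} or \cite{HSS}.

Some other work is related.
\begin{itemize}
\item Our character formula is a variant of the Magnus expansion of a free group \cite{Magnus}. The argument in \S\ref{s:tensor} parallels the product relations of Chen, Fox, and Lyndon \cite{CFL} for the coefficients of that expansion.
\item Coulembier and Snowden \cite{CS} use the same idempotents for a different measure on $G$, and Snowden and Snyder \cite{SS} characterize $\cD$ by its Adams operations. Both papers build on \cite{HSS}.
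\item Universal properties of $\cD$ are given by Kriz \cite{Kriz} and in \cite{CHS}, and a diagrammatic description is being developed by Khovanov and Snyder. We know the work of Kriz and of Khovanov--Snyder only through the accounts in \cite{CS,DS}.
\end{itemize}

\subsection{Outline}

We set up the category in \S\ref{s:prelim} and prove Theorem~\ref{thm:main}(a)--(c) in \S\ref{s:simple}. Characters are computed in \S\ref{s:char}. Parts (d), (e), and (f) follow in \S\ref{s:res}, \S\ref{s:tensor}, and \S\ref{s:adams}. Finally, \S\ref{s:comp} treats the remaining statements of \cite{HSS}.

\subsection{Notation}

We write $[n]=\{1,\ldots,n\}$. For $z \in \bR^{(m)}$ and $S \subset [m]$, we write $z_S$ for the increasing tuple $(z_i)_{i \in S}$. Weights are regarded as monomials in the ring $\bQ\langle\!\langle \wa,\wb \rangle\!\rangle$ of non-commutative power series, and we put $P=1+\wa+\wb$.

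\section{Integration and the category} \label{s:prelim}

In this section we fix definitions. Here and in \S\ref{s:simple}, we allow $k$ to be $\bZ$ as well as a field.

\subsection{Euler integration}

We use the following standard facts; see \cite[Ch.~4, \S 2]{vdD} or \cite{Viro}. Every semi-algebraic set $X$ has a compactly supported Euler characteristic $\vol(X) \in \bZ$. It is additive on disjoint unions and invariant under semi-algebraic bijections. A point has volume $1$, and a non-empty open interval has volume $-1$. A function $f \colon X \to k$ is \emph{constructible} if it has finitely many level sets, all semi-algebraic. Its integral is $\int_X f=\sum_{a \in k} a \vol(f^{-1}(a))$, which is linear in $f$. Fubini's theorem holds: if $f$ is constructible on $X \times Y$, then $x \mapsto \int_Y f(x,y)\,dy$ is constructible, with integral $\int_{X \times Y} f$.

In particular, $\vol(\bR^{(n)})=(-1)^n$, and each fiber of a coordinate projection $\bR^{(m)} \to \bR^{(n)}$ has volume $(-1)^{m-n}$.

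\subsection{Orbits}

The $G$-orbit of a point of $\bR^{(n_1)} \times \cdots \times \bR^{(n_d)}$ is determined by the relative order of its coordinates. Listing the distinct coordinates identifies the orbit with some $\bR^{(\ell)}$. For $(x,y) \in \bR^{(m)} \times \bR^{(n)}$, record for each distinct coordinate, from left to right, whether it belongs to $x$, to $y$, or to both. Orbits are thereby identified with \emph{Delannoy paths}: the paths from $(0,0)$ to $(m,n)$ with steps $(1,0)$, $(0,1)$, and $(1,1)$. Their number $D(m,n)$ has generating function
\begin{displaymath}
\frac{1}{1-s-t-st}=\frac{1}{(1-s)(1-t)-2st}=\sum_{j \ge 0} \frac{2^j s^j t^j}{(1-s)^{j+1}(1-t)^{j+1}}.
\end{displaymath}
This gives the classical identity
\begin{equation} \label{eq:count}
D(m,m)=\sum_{j \ge 0} 2^j \binom{m}{j}^2=\sum_{\lambda} \binom{m}{\ell(\lambda)}^2.
\end{equation}

\subsection{The category}

By a \emph{$G$-set} we mean a finite disjoint union of sets $\bR^{(n)}$. Products of $G$-sets are $G$-sets, by the above. An \emph{$X \times Y$ matrix} is a $G$-invariant function $X \times Y \to k$. Matrices multiply by the rule
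\begin{displaymath}
(AB)(x,z)=\int_Y A(x,y)B(y,z)\,dy,
\end{displaymath}
which is associative by Fubini's theorem. The identity matrix is the indicator function of the diagonal.

\begin{definition}
An object of $\cD=\cD_k$ is a pair $(X,e)$, where $X$ is a $G$-set and $e$ is an idempotent $X \times X$ matrix. A morphism $(Y,e') \to (X,e)$ is an $X \times Y$ matrix $A$ with $eAe'=A$. We write $\cC(X)$ for $X$ with the identity matrix.
\end{definition}

Disjoint union gives direct sums, and cartesian product gives a symmetric tensor product. Each $\cC(X)$ is self-dual, with evaluation and co-evaluation given by the diagonal. Thus the dual of a morphism is its transpose, and the categorical trace of $A$ is $\int_X A(x,x)\,dx$. Over a field, $\cD$ is the category $\uRep^{\mathrm{f}}(G)$ as defined in \cite[\S 1.1]{HSS}. We compare it with the description by modules in \S\ref{ss:modules}.

Let $\bR_-$ and $\bR_+$ be the two open half-lines at $0$. The increasing semi-algebraic map $x \mapsto x-1/x$ identifies each with $\bR$, and so identifies $G(0)$ with $G \times G$. Define $\cD'$ in the same way as $\cD$, using $G(0)$-invariant matrices on finite disjoint unions of the sets $\bR_-^{(a)} \times \bR_+^{(b)}$. Every $G$-set is such a union, which gives a tensor functor $\Res \colon \cD \to \cD'$. For objects $V$ and $W$ of $\cD$, we let $V \boxtimes W \in \cD'$ be the product of a copy of $V$ on $\bR_-$ and a copy of $W$ on $\bR_+$. Since $G(0)$-orbits are products of orbits for the two factors,
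\begin{equation} \label{eq:box}
\Hom(V \boxtimes W, V' \boxtimes W')=\Hom(V,V') \otimes_k \Hom(W,W').
\end{equation}

\section{Simple objects} \label{s:simple}

In this section we prove the following theorem, for $k$ a field or $\bZ$.

\begin{theorem} \label{thm:simple}
We have the following:
\begin{enumerate}[(a)]
\item Each $\pi_{\lambda}$ is idempotent. The objects $L_{\lambda}=(\bR^{(\ell(\lambda))},\pi_{\lambda})$ satisfy $\End(L_{\lambda})=k$, and $\Hom(L_{\lambda},L_{\mu})=0$ for $\lambda \ne \mu$.
\item The object $\cC(\bR^{(m)})$ is a direct sum of $\binom{m}{\ell(\lambda)}$ copies of $L_{\lambda}$, over all $\lambda$.
\end{enumerate}
\end{theorem}

\subsection{Half-open intervals}

Say that $f \colon \bR \to k$ has \emph{type $\wa$} if it is a linear combination of indicator functions of intervals $(a,b]$, with $a=-\infty$ allowed. Define \emph{type $\wb$} likewise, using intervals $[a,b)$ with $b=\infty$ allowed. Functions of a given type are closed under products and have integral zero. With the convention $f(\pm\infty)=0$, for $-\infty \le u<v \le \infty$ we have
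\begin{equation} \label{eq:endpoint}
\int_{(u,v)} f=\begin{cases} -f(v) & \text{if $f$ has type $\wa$,} \\ -f(u) & \text{if $f$ has type $\wb$.} \end{cases}
\end{equation}
Indeed, $(a,b] \cap (u,v)$ is a non-empty open interval if $v \in (a,b]$, and is otherwise half-open or empty. The other type is symmetric.

Let $\lambda$ have length $n$. We extend functions on $\bR^{(n)}$ by zero to $\bR^n$. A constructible function on $\bR^{(n)}$ has \emph{type $\lambda$} if, for each $i$, it has type $\lambda_i$ in the $i$th variable whenever the other variables are fixed.

Each column $\pi_{\lambda}(-,y)$ has type $\lambda$. Indeed, when the other variables are fixed, the set of $x_i$ satisfying \eqref{eq:pi} is either empty or given by
\begin{displaymath}
\max(x_{i-1},y_{i-1})<x_i \le y_i \quad (\lambda_i=\wa), \qquad
y_i \le x_i<\min(x_{i+1},y_{i+1}) \quad (\lambda_i=\wb),
\end{displaymath}
where a missing bound is infinite. The transpose of $\pi_{\lambda}$ is $\pi_{\lambda^{\vee}}$, so each row has type $\lambda^{\vee}$. Note also that $\pi_{\lambda}(x,x)=1$ for all $x \in \bR^{(n)}$.

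\begin{lemma} \label{lem:slide}
Let $A$ be an $\bR^{(m)} \times \bR^{(n)}$ matrix and let $\lambda$ have length $n$. There are scalars $c_S$, indexed by the $n$-element subsets $S$ of $[m]$, such that every $f$ of type $\lambda$ satisfies
\begin{displaymath}
\int_{\bR^{(n)}} A(x,y) f(y)\,dy=\sum_S c_S f(x_S).
\end{displaymath}
In particular, $A\pi_{\lambda}=0$ if $m<n$, and $A\pi_{\lambda} \in k\pi_{\lambda}$ if $m=n$.
\end{lemma}

\begin{proof}
We may assume that $A$ is the indicator function of an orbit $O$. Call a coordinate $y_i$ \emph{free} if on $O$ it differs from all the $x_j$. We induct on the number of free coordinates. If there are none, the integral is $f(x_S)$ for a subset $S$ determined by $O$.

Otherwise, integrate first over a free coordinate $y_i$. It ranges over an interval $(u,v)$ whose ends are its neighbors among the other coordinates of $x$ and $y$, or $\pm\infty$. Suppose $\lambda_i=\wa$; the other case is symmetric. By \eqref{eq:endpoint}, the result is $-f$ evaluated at $y_i=v$. This vanishes if $v=\infty$ or $v=y_{i+1}$. In the remaining case, $v$ is some $x_j$ that is not a coordinate of $y$. The integral for $O$ is then minus the integral for the orbit obtained by moving $y_i$ onto $x_j$, which has one fewer free coordinate. Which case occurs depends only on $O$, so the formula follows. For the last statement, apply it to the columns of $\pi_{\lambda}$.
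\end{proof}

\subsection{Proof of Theorem~\ref{thm:simple}}

(a) By Lemma~\ref{lem:slide}, $\pi_{\lambda}^2=c\pi_{\lambda}$ for a scalar $c$. Evaluating at $(x,x)$, we see that $c$ is the volume of the set of $y$ with $\pi_{\lambda}(x,y)=\pi_{\lambda}(y,x)=1$. This set is $\{x\}$, since $\le_{\lambda}$ is a partial order. Hence $c=1$.

A morphism $L_{\lambda} \to L_{\mu}$ has the form $\pi_{\mu}A\pi_{\lambda}$. It vanishes if $\ell(\mu)<\ell(\lambda)$ by the lemma, and if $\ell(\mu)>\ell(\lambda)$ by the lemma applied to its transpose. If the lengths agree, it is a multiple of $\pi_{\mu}\pi_{\lambda}$. Thus $\End(L_{\lambda})=k$. If $\mu_i \ne \lambda_i$ for some $i$, then both factors of $\pi_{\mu}(x,z)\pi_{\lambda}(z,y)$ have type $\lambda_i$ in $z_i$. Integrating over $z_i$ first gives $\pi_{\mu}\pi_{\lambda}=0$.

(b) Let $\lambda$ have length $n \le m$. For $n$-element subsets $S$ and $T$ of $[m]$, define morphisms $\iota_S \colon L_{\lambda} \to \cC(\bR^{(m)})$ and $\rho_T \colon \cC(\bR^{(m)}) \to L_{\lambda}$ by
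\begin{displaymath}
\iota_S(z,x)=\pi_{\lambda}(z_S,x), \qquad \rho_T(x,z)=\pi_{\lambda}(x,z_T).
\end{displaymath}
By (a), $\rho_T\iota_S=c_{T,S}\,\pi_{\lambda}$ for a scalar $c_{T,S}$. Evaluating at $(x,x)$ gives
\begin{displaymath}
c_{T,S}=\vol\{z \in \bR^{(m)} \mid \pi_{\lambda}(z_S,x)=\pi_{\lambda}(x,z_T)=1\}.
\end{displaymath}
Any $z$ in this set satisfies $z_S \le_{\lambda} x \le_{\lambda} z_T$. As $z$ is strictly increasing, the set is empty unless $S \le_{\lambda} T$, where we regard $S$ and $T$ as increasing tuples. For $S=T$ the set is $\{z \mid z_S=x\}$, which has volume $(-1)^{m-n}$. So $(c_{T,S})$ is triangular with diagonal entries $\pm 1$, and is invertible.

Let $M$ be the direct sum in the statement. The maps above, for all $\lambda$, assemble into $\iota \colon M \to \cC(\bR^{(m)})$ and $\rho \colon \cC(\bR^{(m)}) \to M$. By (a), $\rho\iota$ is block diagonal with the blocks $(c_{T,S})$, and so it is invertible. Therefore $\cC(\bR^{(m)}) \cong M \oplus Y$ for some object $Y$. Now $\End(\cC(\bR^{(m)}))$ is a free $k$-module of rank $D(m,m)$, and it contains $\End(M) \oplus \End(Y)$. By (a) and \eqref{eq:count}, $\End(M)$ already has rank $D(m,m)$. Hence $\End(Y)=0$, and $Y=0$. \qed

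\subsection{Consequences} \label{ss:conseq}

By Theorem~\ref{thm:simple}, each $\cC(X)$ is a direct sum of $L_{\lambda}$'s, and its endomorphism ring is a product of matrix rings over $k$. An idempotent matrix over a field or $\bZ$ is diagonalizable. So every object of $\cD_k$ is a finite direct sum of $L_{\lambda}$'s, and the functors $\Hom(L_{\lambda},-)$ identify $\cD_k$ with the category of finitely generated free $k$-modules graded by weights. This proves Theorem~\ref{thm:main}(a) and (b). Part (c) holds because $\pi_{\lambda}$ has transpose $\pi_{\lambda^{\vee}}$ and trace $\vol(\bR^{(\ell(\lambda))})$. By \eqref{eq:box}, the category $\cD'_k$ has the same description in terms of the objects $L_{\alpha} \boxtimes L_{\beta}$.

Change of coefficients from $\bZ$ to a field preserves $L_{\lambda}$, $\otimes$, $\boxtimes$, and $\Res$. A decomposition over $\bZ$ therefore gives the same decomposition over every field, and we obtain:

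\begin{corollary} \label{cor:field}
The multiplicities of the simple objects in $L_{\lambda} \otimes L_{\mu}$ and $\Res(L_{\lambda})$ do not depend on the field $k$. In particular, neither does the ring $\rK$.
\end{corollary}

We accordingly take $k=\bQ$ until \S\ref{ss:charp}.

\section{Characters} \label{s:char}

In this section we define characters, compute them for the simple objects, and show that they detect isomorphism.

\subsection{The definition}

Call $g \in G$ \emph{tame} if it is semi-algebraic and has finitely many fixed points. For $V=(X,e)$ in $\cD$ and $g$ tame, put
\begin{displaymath}
\chi_V(g)=\int_X e(x,gx)\,dx.
\end{displaymath}
We use the same formula for objects of $\cD'$ when $g$ fixes $0$. We write $\chi_{\lambda}$ for the character of $L_{\lambda}$.

\begin{proposition}
The function $\chi_V$ depends only on the isomorphism class of $V$. We have $\chi_{V \oplus W}=\chi_V+\chi_W$ and $\chi_{V \otimes W}=\chi_V\chi_W$. If $g=(g_-,g_+)$ fixes $0$, then $\chi_{\Res V}(g)=\chi_V(g)$ and $\chi_{V \boxtimes W}(g)=\chi_V(g_-)\chi_W(g_+)$.
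\end{proposition}

\begin{proof}
If $(X,e) \cong (Y,e')$, then $e=AB$ and $e'=BA$ for some matrices $A$ and $B$. Using $A(x,y)=A(gx,gy)$ and the substitution $x'=gx$, we find
\begin{displaymath}
\iint A(x,y)B(y,gx)\,dx\,dy=\iint B(y,x')A(x',gy)\,dx'\,dy.
\end{displaymath}
This is the first assertion. The others are immediate from additivity and Fubini's theorem.
\end{proof}

\subsection{The character formula}

The fixed points of a tame element $g$, say $r$ in number, cut the line into open intervals $I_0<\cdots<I_r$. On each of these, $gx-x$ has constant sign. The \emph{pattern} of $g$ is the word $w=w_0 \cdots w_r$, where $w_j=\wa$ if this sign is positive on $I_j$ and $w_j=\wb$ if it is negative. Every non-empty word is the pattern of a piecewise linear element, whose fixed points may be placed at will.

\begin{theorem} \label{thm:char}
If $g$ has pattern $w=w_0 \cdots w_r$, then $\sum_{\lambda} \chi_{\lambda}(g)\,\lambda$ is equal to
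\begin{displaymath}
F_w=(1+w_0)^{-1}\,P\,(1+w_1)^{-1}\,P \cdots P\,(1+w_r)^{-1}.
\end{displaymath}
\end{theorem}

\begin{proof}
The number $\chi_{\lambda}(g)$ is the volume of the set of increasing tuples $x$ with
\begin{equation} \label{eq:fix}
x \le_{\lambda} gx, \qquad \max(x_i,gx_i)<\min(x_{i+1},gx_{i+1}).
\end{equation}
Divide the line into $2r+1$ pieces: the intervals $I_j$ and the fixed points. Each piece is stable under $g$, so the second condition is automatic when $x_i$ and $x_{i+1}$ lie in different pieces. Thus, once we specify how many coordinates lie in each piece, the set is a product over the pieces, with each piece receiving a consecutive subword of $\lambda$. It follows that $\sum_{\lambda} \chi_{\lambda}(g)\lambda$ is the ordered product of the analogous series for the pieces.

A fixed point holds at most one coordinate, and both letters are allowed there. Its series is $1+\wa+\wb=P$.

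On an interval $I_j$ with $w_j=\wa$, the first condition in \eqref{eq:fix} says that all letters are $\wa$, and the second says that $x_{i+1}>gx_i$. Given the earlier coordinates, each coordinate ranges over a non-empty open interval. So the word $\wa^n$ has coefficient $(-1)^n$, and the series is $(1+\wa)^{-1}$. If $w_j=\wb$, then all letters are $\wb$ and the second condition says that $x_{i+1}>g^{-1}x_i$. The series is $(1+\wb)^{-1}$ for the same reason.
\end{proof}

In particular, $\chi_V(g)$ is an integer that depends only on the pattern $w$ of $g$. We also denote it by $\chi_V(w)$.

\begin{corollary} \label{cor:indep}
The functions $\chi_{\lambda}$ are linearly independent. Hence $[V] \mapsto \chi_V$ embeds $\rK$ in the ring of integer-valued functions on patterns.
\end{corollary}

\begin{proof}
Suppose $\sum c_{\lambda}\chi_{\lambda}=0$ is a non-trivial finite relation. The functional $\sum f_{\lambda}\lambda \mapsto \sum c_{\lambda}f_{\lambda}$ then kills every $F_w$. Put
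\begin{displaymath}
U=P(1+\wb)^{-1}=1+\wa(1+\wb)^{-1}, \qquad U'=P(1+\wa)^{-1}=1+\wb(1+\wa)^{-1}.
\end{displaymath}
The span of the $F_w$ contains $(1+\wa)^{-1}$ and is stable under right multiplication by $U$ and $U'$, and therefore by $U-1$ and $U'-1$. These two series have lowest terms $\wa$ and $\wb$. So for each $\lambda$, the span contains a series of the form $\lambda+(\text{longer words})$. Taking $\lambda$ of maximal length with $c_{\lambda} \ne 0$ gives a contradiction.
\end{proof}

\section{Restriction and induction} \label{s:res}

We now obtain the branching rules by cutting the character formula at a fixed point.

\begin{proof}[Proof of Theorem~\ref{thm:main}(d)]
Given patterns $u$ and $v$, choose a tame $g=(g_-,g_+)$ fixing $0$ such that $g_-$ has pattern $u$ and $g_+$ has pattern $v$. Then $g$ has pattern $uv$, and $F_{uv}=F_u\,(1+\wa+\wb)\,F_v$. The coefficient of $\lambda$ in this identity is
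\begin{displaymath}
\chi_{\lambda}(uv)=\sum_{\lambda=\alpha\beta} \chi_{\alpha}(u)\chi_{\beta}(v)+\sum_{\lambda=\alpha c\beta} \chi_{\alpha}(u)\chi_{\beta}(v).
\end{displaymath}
The left side is the character of $\Res(L_{\lambda})$ at $g$. The characters $(u,v) \mapsto \chi_{\alpha}(u)\chi_{\beta}(v)$ of the simple objects of $\cD'$ are linearly independent by Corollary~\ref{cor:indep}. This proves the formula for $\Res$.

It follows that $L_{\alpha} \boxtimes L_{\beta}$ occurs once in $\Res(L_{\lambda})$ for $\lambda=\alpha\beta$, $\alpha\wa\beta$, or $\alpha\wb\beta$, and not otherwise. By semi-simplicity, $\Res$ has a two-sided adjoint $\Ind$, given by the stated formula.
\end{proof}

\section{Tensor products} \label{s:tensor}

In this section we write the ruffle rule as a substitution of power series and apply it to the character formula.

\begin{proof}[Proof of Theorem~\ref{thm:main}(e)]
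Work in the ring of formal sums $\sum f_{\lambda,\mu}\,\lambda \otimes \mu$. Identify the columns $\binom{c}{-}$, $\binom{-}{c}$, and $\binom{c}{c'}$ with $c \otimes 1$, $1 \otimes c$, and $c \otimes c'$. A ruffle of $\lambda$ and $\mu$ is then a factorization of $\lambda \otimes \mu$ into columns. Put
\begin{displaymath}
N=\wa \otimes \wb+\wb \otimes \wa, \qquad d_c=c \otimes 1+1 \otimes c+c \otimes c+N, \qquad Q=(1-N)^{-1}.
\end{displaymath}
Thus $N$ is the sum of the columns that can be read as the empty word, and $d_c$ is the sum of those that can be read as $c$. Any number of columns read as the empty word may occur before, between, and after the others. So for $\nu=\nu_1 \cdots \nu_s$ we have
\begin{equation} \label{eq:ruffle}
\sum_{\lambda,\mu} r_{\lambda,\mu}^{\nu}\,\lambda \otimes \mu=Qd_{\nu_1}Qd_{\nu_2} \cdots Qd_{\nu_s}Q=\theta(\nu)\,Q,
\end{equation}
where $\theta$ is the continuous ring homomorphism on $\bQ\langle\!\langle \wa,\wb \rangle\!\rangle$ with $\theta(c)=Qd_c$. (It exists because $Qd_c$ has no constant term.) Writing $f^{\otimes 2}=f \otimes f$, we compute
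\begin{displaymath}
\theta(1+c)=Q(1-N+d_c)=Q\,(1+c)^{\otimes 2}, \qquad
\theta(P)=Q(1-N+d_{\wa}+d_{\wb})=Q\,P^{\otimes 2}.
\end{displaymath}
Thus $\theta((1+c)^{-1})=((1+c)^{-1})^{\otimes 2}\,Q^{-1}$. The factors of $F_w$ alternate, so all the $Q$'s cancel in $\theta(F_w)Q$, and we get
\begin{displaymath}
\theta(F_w)\,Q=F_w \otimes F_w.
\end{displaymath}
By \eqref{eq:ruffle}, the coefficient of $\lambda \otimes \mu$ in this identity is $\sum_{\nu} r_{\lambda,\mu}^{\nu}\chi_{\nu}(w)=\chi_{\lambda}(w)\chi_{\mu}(w)$. Corollary~\ref{cor:indep} completes the proof.
\end{proof}

\section{Adams operations} \label{s:adams}

In this section we prove Theorem~\ref{thm:main}(f), first over $\bQ$ and then over any field. We define $\lw^n V$ as the quotient of $V^{\otimes n}$ by $\sum_i \ker(1-s_i)$, where $s_i \in \fS_n$ is the transposition of $i$ and $i+1$. This is the usual exterior power for vector spaces in every characteristic.

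\subsection{Rational coefficients}

Let $V=(X,e)$ and let $g$ be tame. Over $\bQ$, the object $\lw^n V$ is given by the idempotent $\frac{1}{n!}\sum_{\sigma} \sgn(\sigma) \prod_i e(x_i,y_{\sigma(i)})$ on $X^n$. In its character, the term for $\sigma$ factors over the cycles of $\sigma$. Substituting $y_i=g^{i-1}x_i$, and using the invariance and idempotence of $e$, we see that a $d$-cycle contributes
\begin{align*}
\int_{X^d} e(x_1,gx_2) \cdots e(x_{d-1},gx_d)\,e(x_d,gx_1)\,dx
&=\int_{X^d} e(y_1,y_2) \cdots e(y_{d-1},y_d)\,e(y_d,g^dy_1)\,dy \\
&=\chi_V(g^d).
\end{align*}
But $g^d$ is tame with the same pattern as $g$, so $\chi_V(g^d)=\chi_V(g)$. Writing $c(\sigma)$ for the number of cycles of $\sigma$, we obtain
\begin{displaymath}
\chi_{\wedge^n V}(g)=\frac{1}{n!} \sum_{\sigma \in \fS_n} \sgn(\sigma)\,\chi_V(g)^{c(\sigma)}=\binom{\chi_V(g)}{n}.
\end{displaymath}
Hence $[\lw^n V]=\binom{[V]}{n}$ by Corollary~\ref{cor:indep}.

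The Adams operations are the additive maps $\psi^n \colon \rK \to \rK$ defined by
\begin{displaymath}
\sum_{n \ge 1} (-1)^{n-1}\psi^n([V])\,t^n=t\frac{d}{dt} \log \sum_{n \ge 0} [\lw^n V]\,t^n.
\end{displaymath}
The right side is $t\frac{d}{dt}\log(1+t)^{[V]}=[V]\,t/(1+t)$. So each $\psi^n$ is the identity.

\subsection{Arbitrary fields} \label{ss:charp}

Every object over a field $k$ is isomorphic to the base change $V_k$ of an object $V=(X,e)$ over $\bZ$. By Corollary~\ref{cor:field}, the following lemma finishes the proof of Theorem~\ref{thm:main}.

\begin{lemma}
The multiplicity of $L_{\nu}$ in $\lw^n V_k$ does not depend on the field $k$.
\end{lemma}

\begin{proof}
For an $\fS_n$-module $M$, put $E(M)=M/\sum_i \ker(1-s_i)$. The multiplicity is $\dim_k E(M \otimes k)$, where $M$ is the $\bZ[\fS_n]$-module $\Hom(L_{\nu},V^{\otimes n})$. It suffices to show that $E(M)$ is free over $\bZ$ and that the natural map $E(M) \otimes k \to E(M \otimes k)$ is an isomorphism. These two properties pass to direct sums and summands.

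Give $X$ a $G$-invariant total order, by ordering its orbits and then ordering each orbit lexicographically. Let $X^{(r)}$ be the $G$-set of strictly increasing $r$-tuples in $X$, and let $\Surj(n,r)$ be the set of surjections $[n] \to [r]$. Then
\begin{displaymath}
X^n=\coprod_{r \le n} \Surj(n,r) \times X^{(r)},
\end{displaymath}
with $\fS_n$ acting only on the first factor. So $M$ is a summand of a finite direct sum of modules $\bZ[\Surj(n,r)]$, and we may assume that it is one of them.

Over any coefficient ring, $m+s_im$ lies in $\ker(1-s_i)$. If $r<n$, each surjection is therefore congruent up to sign to a weakly increasing one, which is fixed by some $s_i$. Thus $E$ vanishes. If $r=n$, the module is the regular one and $\ker(1-s_i)$ is the image of $1+s_i$. Thus $E$ is the sign module, free of rank one. Both properties hold in each case.
\end{proof}

\section{Complements} \label{s:comp}

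In this section we account for the other results summarized in \cite[\S 1.3]{HSS}. The coefficient field is arbitrary.

\subsection{The Hopf algebra}

Let $a_{\lambda}=[L_{\lambda}]$, and let $\res \colon \rK \to \rK \otimes \rK$ be the ring homomorphism induced by $\Res$. Put $F=\sum a_{\lambda}\lambda$ and $FP=\sum b_{\lambda}\lambda$ in $\rK\langle\!\langle \wa,\wb \rangle\!\rangle$. The $b_{\lambda}$ form a $\bZ$-basis of $\rK$, by triangularity. Theorem~\ref{thm:main}(d) says that $\res(F)=F_1PF_2$, where the subscript indicates the tensor factor containing the coefficients. Hence $\res(FP)=(F_1P)(F_2P)$, that is,
\begin{displaymath}
\res(b_{\lambda})=\sum_{\lambda=\alpha\beta} b_{\alpha} \otimes b_{\beta}.
\end{displaymath}
So $\res$ is co-associative, with co-unit $FP \mapsto 1$. The co-unit sends $F$ to $P^{-1}$, and so sends $a_{\lambda}$ to $(-1)^{\ell(\lambda)}$. It is thus the categorical dimension over $\bQ$, which is a ring homomorphism. The additive map $FP \mapsto (FP)^{-1}$ is an antipode. Therefore $\rK$ is a Hopf algebra.

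Filter $\rK$ by the length of weights. In Theorem~\ref{thm:main}(d) and (e), the terms of top length are the splittings $\lambda=\alpha\beta$ and the shuffles of $\lambda$ and $\mu$. So the associated graded is the shuffle Hopf algebra on $\{\wa,\wb\}$. Over $\bQ$, the shuffle algebra is the polynomial ring on the Lyndon words \cite[Theorem~6.1]{Reutenauer}. Hence $\rK \otimes \bQ$ is the polynomial ring on the $a_{\lambda}$ with $\lambda$ Lyndon.

\subsection{The path model}

The argument here is essentially that of \cite[\S 9]{HSS}. Orbits on a triple product correspond to three-dimensional Delannoy paths, by the procedure of \S\ref{s:prelim}. Write $O_p$ for the orbit of a path $p$ and $A_p$ for its indicator function. Then $O_p \cong \bR^{(\ell(p))}$, where $\ell(p)$ is the number of steps. The coefficient of $A_{p_3}$ in $A_{p_1}A_{p_2}$ is the volume of
\begin{displaymath}
\{y \mid (x,y) \in O_{p_1},\ (y,z) \in O_{p_2}\}, \qquad \text{for any } (x,z) \in O_{p_3}.
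\end{displaymath}
The three paths prescribe the relative order of all the coordinates, so at most one orbit $O_q$ projects to all three. If there is none, the set is empty. Otherwise it is a fiber of $O_q \to O_{p_3}$, and has volume $(-1)^{\ell(q)+\ell(p_3)}$. This is the composition law of the path model.

\subsection{Smooth modules} \label{ss:modules}

The category $\uRep(G)$ can also be defined as the abelian category of smooth modules over a completed group algebra. In that setting, $\cC(X)$ is the module of functions on $X$ that are invariant under the stabilizer of some finite subset of $\bR$. We need two facts from its construction \cite{HS}, which are recalled in \cite[\S 2.4]{HSS} and do not involve semi-simplicity. The module maps between the $\cC(X)$ are exactly the integral operators given by matrices, and every module is a quotient of a direct sum of $\cC(X)$'s.

By Theorem~\ref{thm:simple}, every module is then a quotient of a direct sum of $L_{\mu}$'s. A non-zero submodule of $L_{\lambda}$ thus receives a non-zero map from some $L_{\mu}$, and the composite $L_{\mu} \to L_{\lambda}$ is an isomorphism. So the $L_{\lambda}$ are simple modules, $\uRep(G)$ is semi-simple, and $\cD$ is its subcategory of finite length objects.

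Finally, by Lemma~\ref{lem:slide}, $\pi_{\lambda}$ acts by a single scalar on all functions of type $\lambda$. The scalar is $1$, as one sees on the columns of $\pi_{\lambda}$. So $L_{\lambda}$ contains the indicator function of every product of half-open intervals $I_1<\cdots<I_n$ of types $\lambda_1,\ldots,\lambda_n$. Being simple, it is generated by these functions. It is therefore the module called $L_{\lambda}$ in \cite[Definition~4.2]{HSS}.

\end{document}
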